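\documentclass[11pt,tbtags,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\sdet}{sdet}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ima}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cZ}{\mathcal{Z}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{An exact supermatrix duality for all $\beta$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every Dyson index $\beta>0$, we construct a convergent Gaussian model of size $(p|q)$ with an external field and with a source of size $(m|n)$. It contains the Gaussian $\beta$-ensemble and, for $\beta=2$, the Berezin integral over Hermitian supermatrices. We prove that it equals the model of index $4/\beta$ in which the source and the field are exchanged. The identity holds for all sizes and for all positions of the sources off the integration contours, and both sides are the Borel sum of the perturbative series. For $\beta=2$, we prove the conjecture of Desrosiers and Eynard that the duality extends to arbitrary supermatrices, and we find the precise range in which it is an equality of Berezin integrals.
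\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}

This article is about the duality that exchanges the source and the external field of a Gaussian supermatrix model. Desrosiers and Eynard \cite{DE} derived it order by order in $\hbar$, for the Dyson index $\beta=2$ and for diagonal sources and fields. We prove it as an identity between convergent integrals, for every $\beta>0$. Put $\theta=\beta/2$ and define
\begin{equation}\label{eqZ}
Z^{\beta,\hbar}_{(m|n),(p|q)}(x,y)=P^{y}_\hbar K(x,y),\qquad
K(x,y)=\prod_{a=1}^{m+n}\prod_{i=1}^{p+q}(x_a-y_i)^{-\theta d_ac_i},
\end{equation}
where $P^y_\hbar$ is a Gaussian average of variance $\hbar>0$ around $y$. The main result, Theorem \ref{ThmDuality}, is that for all $m,n,p,q\geq0$,
\begin{equation}\label{eqDuality}
Z^{\beta,\hbar}_{(m|n),(p|q)}(x,y)=\ima^{\nu}\,Z^{4/\beta,\,\theta\hbar}_{(p|q),(m|n)}(\ima y,\ima x),\qquad \nu=(m-\theta n)(p-q/\theta).
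\end{equation}

\bigskip

The notation is as follows. The weights are
\[
c=(\overbrace{1,\dots,1}^{p},\overbrace{-1/\theta,\dots,-1/\theta}^{q}),\qquad
d=(\overbrace{-1/\theta,\dots,-1/\theta}^{m},\overbrace{1,\dots,1}^{n}).
\]
A coordinate of weight $1$ is called \emph{horizontal}, and it is integrated parallel to the real axis. A coordinate of weight $-1/\theta$ is called \emph{vertical}, and it is integrated parallel to the imaginary axis. The exponent in \eqref{eqZ} is $1$ unless $d_a=c_i$. In that case it is $-\theta$ or $-1/\theta$, and we call $(a,i)$ a \emph{singular pair}. The contours avoid the singularities of $K$ exactly on the set
\[
\cD=\left\{(x,y):\ \begin{aligned}&\Im(x_a-y_i)\neq0\ \text{ for horizontal singular pairs},\\ &\Re(x_a-y_i)\neq0\ \text{ for vertical singular pairs}\end{aligned}\right\},
\]
and \eqref{eqDuality} holds on all of $\cD$. The connected components of $\cD$ are convex, and we call them \emph{chambers}. The powers in $K$ are defined by fixing a branch of the logarithm on each of the four half-planes. On the right of \eqref{eqDuality} we use $\log(-\ima w)=\log w-\ima\pi/2$ and $\ima^\nu=e^{\ima\pi\nu/2}$.

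For general $\beta$ there are no supermatrices to integrate over, so the average $P_\hbar$ has to be constructed. Three facts show that our construction is the right one. If $q=0$ and $y$ is real, $P_\hbar$ is the average over the Gaussian $\beta$-ensemble with external field $y$. If $\beta=2$, it reproduces the Berezin integral (Proposition \ref{PropBerezin}). In all cases, $Z$ is the Borel sum of its perturbative series (Theorem \ref{ThmBorel}), so it is determined by that series.

For $\beta=2$, let $X$ and $Y$ be arbitrary even supermatrices of sizes $(m|n)$ and $(p|q)$, and set
\begin{equation}\label{eqBer}
\cZ_{(m|n),(p|q)}(X,Y)=e^{-\frac1{2\hbar}\str Y^2}\Big\langle e^{\frac1\hbar\str MY}\sdet(X\otimes1-1\otimes M)\Big\rangle ,
\end{equation}
where the brackets denote the Gaussian Berezin integral over $M$ (Appendix \ref{AppSuper}). For diagonal $X$ and $Y$, this is the partition function of \cite{DE}. The conclusion of that article conjectures that the duality extends to all supermatrices. Theorem \ref{ThmSuper} proves this in the form
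\begin{equation}\label{eqDualitySuper}
\cZ_{(m|n),(p|q)}(X,Y)=\ima^{(m-n)(p-q)}\,\cZ_{(p|q),(m|n)}(\ima Y,\ima X).
\end{equation}
The identity holds for the formal series wherever they are defined, and for their Borel sums on all of $\cD$. It holds for the integrals \eqref{eqBer} themselves when the eigenvalues of each singular pair lie on opposite sides of their axis, and this condition is sharp. The factors $\ima$ are not displayed in \cite{DE}, but they are needed. For instance, $\cZ_{(1|0),(1|0)}(x,y)=x-y$, and $\cZ_{(1|0),(2|0)}(x,0)=x^2-\hbar$ whereas $\cZ_{(2|0),(1|0)}(0,x)=x^2+\hbar$.

Several cases of \eqref{eqDuality} have a long history, surveyed in \cite{For}. The case $\beta=2$, $n=q=0$ is due to Br\'ezin and Hikami \cite{BH}. Desrosiers \cite{Des} treated all $\beta$ when $q=0$ and the average contains only numerators or only denominators. We follow his idea of exponentiating an identity between two second order operators. For $\beta=2$ and diagonal matrices, Kimura \cite{Kim} obtained determinantal formulas with a general potential, the integrals being formal or oscillatory; see also \cite{BH2}. For $q=0$ and $\beta=1,2,4$, dual integrals for ratios come from the supersymmetry method \cite{Efe}. There, sources on both sides of the real axis require hyperbolic domains \cite{SW}, and diffusion equations in superspace were used by Guhr \cite{Guhr}.

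For general $\beta$, ratios of characteristic polynomials are known to satisfy equations of deformed Calogero type \cite{Des}. Desrosiers and Liu \cite{DL} expressed such averages through super hypergeometric series, and Bourgade and Huang \cite{BoH} recently solved the limiting bulk and edge equations for rational $\beta$. To our knowledge, no convergent dual model was available for general $\beta$ when $mn>0$, even for $q=0$, or when the denominators lie on both sides of the real axis.

Two ingredients remove these restrictions. The integration over Grassmann variables is replaced by a finite sum of differential operators, which come from the theory of shift operators of Berest and Chalykh \cite{BC}. The hyperbolic domains are replaced by a Feynman--Kac weight, which is well behaved because coordinates on distinct parallel lines never meet.

\section{Deformed Calogero operators}

In this section and the next, we describe the constructions for the variables $y$. They apply in the same way to $x$, with the weights $d_a$.

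\subsection{Supersymmetric functions}

Let $N=p+q$, $W=S_p\times S_q$ and $E=\R^p\times(\ima\R)^q$. Set
\[
\partial_{ij}=c_i^{-1}\partial_i-c_j^{-1}\partial_j,\qquad \Delta=\sum_ic_i^{-1}\partial_i^2,
\]
and
\begin{equation}\label{eqL}
L=\Delta+2\theta\sum_{i<j}\frac{c_ic_j}{y_i-y_j}\,\partial_{ij},\qquad
L^0=\Delta+2\theta\sum_{\substack{i<j\\ c_i=c_j}}\frac{c_ic_j}{y_i-y_j}\,\partial_{ij}.
\end{equation}
Up to a gauge transformation, $L$ is the deformed Calogero operator of Sergeev and Veselov \cite{SV}. In $L^0$, the two kinds of coordinates do not interact.

Let $\Omega\subset\C^N$ be open and invariant under $W$ and under translations by $E$. A holomorphic function $F$ on $\Omega$ is \emph{tempered} if, for each compact $C\subset\Omega$, the function $\sup_{y\in C}|F(y+\xi)|$ grows at most polynomially in $\xi\in E$. We write $\cO$ for the space of tempered $W$-invariant functions. We write $\cQ\subset\cO$ for the subspace of \emph{supersymmetric} functions, defined by
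\begin{equation}\label{eqQI}
\partial_{ij}F=0\quad\text{on}\quad y_i=y_j .
\end{equation}
When $c_i=c_j$, this condition already follows from the invariance under $W$.

\begin{lemma}\label{LemStable}
We have $L^0\cO\subset\cO$ and $L\cQ\subset\cQ$. If $B\subset\Omega$ is a closed polydisc of centre $y$ and radius $\varepsilon$, then
\begin{equation}\label{eqCauchy}
|LF(y)|\leq A\varepsilon^{-2}\sup_B|F|\qquad (F\in\cQ),
\end{equation}
where $A$ depends only on $p,q,\theta$. The same bound holds for $L^0$ on $\cO$.
\end{lemma}

\begin{proof}
By \eqref{eqQI}, $LF$ is holomorphic. If a holomorphic function $H$ vanishes on $y_i=y_j$, then $|H/(y_i-y_j)|$ at the centre of a polydisc of radius $\varepsilon$ is at most $2\varepsilon^{-1}\sup|H|$. This is clear if $|y_i-y_j|\geq\varepsilon/2$, and otherwise it follows from the maximum principle in $y_i$. Together with Cauchy's inequalities, this gives \eqref{eqCauchy}. Hence $LF$ is tempered. The argument for $L^0$ is the same.

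It remains to check \eqref{eqQI} for $LF$ when $c_i\neq c_j$, and it is enough to do so at generic points of the hyperplane. Write $w=y_i-y_j$, $\partial=\partial_{ij}$ and $\partial F=wG$. Since $\theta c_ic_j=-1$, we have $L=\Delta-2w^{-1}\partial+U$, where $U$ collects the other first order terms. First,
\[
\partial(\Delta-2w^{-1}\partial)F=\Delta(wG)-2\partial G=w\,\Delta G .
\]
Second, $\partial UF=[\partial,U]F+(Uw)G+w\,UG$. On $w=0$, a direct computation gives
\[
Uw=0,\qquad [\partial,U]=-2\theta\sum_{l\neq i,j}\frac{c_l}{(y_i-y_l)^2}\,\partial .
\]
Therefore $\partial LF$ vanishes on $w=0$.
\end{proof}

\subsection{Kernel identity}

The function $K$ is tempered on $\cD$, jointly in $x$ and $y$. The following identity is known \cite{HL}, and we include its short proof.

\begin{lemma}\label{LemKernel}
The function $K$ is supersymmetric in $x$ and in $y$, and $L_xK=L_yK$.
\end{lemma}

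\begin{proof}
Let $r_{ai}=(x_a-y_i)^{-1}$. Then $c_i^{-1}\partial_iK=\theta K\sum_ad_ar_{ai}$, which gives \eqref{eqQI} in $y$. The variables $x$ are treated in the same way. From $r_{ai}-r_{aj}=(y_i-y_j)r_{ai}r_{aj}$, we get
\[
\frac{L_yK}{K}=\theta\sum_{a,i}d_a(1+\theta c_id_a)r_{ai}^2+\theta^2\sum_{i}\sum_{a\neq b}c_id_ad_b\,r_{ai}r_{bi}+\theta^2\sum_a\sum_{i\neq j}d_ac_ic_j\,r_{ai}r_{aj}.
\]
Exchanging $(x,d)$ with $(y,c)$ permutes the last two sums. The first sum is unchanged, because either $d_a=c_i$ or $1+\theta c_id_a=0$.
\end{proof}

\section{The Gaussian model for all $\beta$}

We need a convergent meaning for $e^{tL/2}$. We split this operator as $e^{tL^0/2}R_t$, just as a Berezin integral splits into an even and an odd integration.

\subsection{Odd integration}

Define differential operators by
\begin{equation}\label{eqQk}
Q_0=1,\qquad Q_{k+1}=Q_kL-L^0Q_k .
\end{equation}
They commute with $W$, and $Q_k\cQ\subset\cO$ by Lemma \ref{LemStable}. Nilpotency statements like the next one are the basis of the construction of shift operators in \cite{BC}, and the use of Dunkl operators in the proof comes from there. We give a direct argument, which includes the isotropic case $\theta=1$.

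\begin{proposition}\label{PropNil}
We have $Q_{pq+1}=0$.
\end{proposition}

\begin{proof}
The operator $Q_k$ is homogeneous of degree $-2k$. Its order is at most $k$, since $Q_{k+1}=[Q_k,L^0]+Q_k(L-L^0)$. We first show that $Q_k\neq0$ implies $k\leq 2pq$.

Let $\delta=\prod_{i\leq p<j}(y_i-y_j)$ and $\mathcal A=\C[y][\delta^{-1}]$. Let $\kappa_i=\theta c_i^2$, let $s_{ij}$ denote a transposition, and consider the commuting Dunkl operators \cite{Dun}
\[
T_i=\partial_i+\kappa_i\sum_{j\neq i,\ c_j=c_i}\frac{1-s_{ij}}{y_i-y_j}.
\]
On $W$-invariant functions,
\[
L^0=\sum_ic_i^{-1}T_i^2,\qquad L-L^0=-2\sum_{i\leq p<j}\frac{1}{y_i-y_j}(T_i+\theta T_j).
\]
Because $\delta$ is $W$-invariant, $[T_i,f]\in\sum_{s\in W}\mathcal A s$ for every $f\in\mathcal A$. Hence, on invariant functions, $Q_k=\sum_{|\alpha|\leq r}f_\alpha T^\alpha$ with $f_\alpha\in\mathcal A$, and we take $r$ minimal. On such functions, $T^\alpha$ acts as $\partial^\alpha$ plus a differential operator of lower order. So $Q_k$ has order $r\leq k$, and its leading coefficients are the $f_\alpha$ with $|\alpha|=r$. They are homogeneous of degree $r-2k\leq-k$.

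Take $\Omega=\C^N$. For every invariant polynomial $g$ we have $\delta^2g\in\cQ$, so $Q_k\delta^2g$ is entire. Taking $r$ commutators of the operator $Q_k\delta^2$ with $g$, we find that $\delta^2\sum_{|\alpha|=r}f_\alpha(\nabla g)^\alpha$ is entire. Near a generic point of $\delta=0$, there are $N$ invariant polynomials that form a system of coordinates. It follows that each $\delta^2f_\alpha$ with $|\alpha|=r$ is regular at such a point, and is therefore a polynomial. Its degree is at most $2pq-k$, so $k\leq2pq$.

Now let $\rho=\sum_ic_iy_i^2$ and $\mathsf E=\sum_iy_i\partial_i$. We have $[L,\rho]=4\mathsf E+L(\rho)$ and $[L^0,\rho]=4\mathsf E+L^0(\rho)$, where $L(\rho)$ and $L^0(\rho)$ are constants with $L(\rho)-L^0(\rho)=-4pq$. Since $[Q_k,\mathsf E]=2kQ_k$, induction on \eqref{eqQk} gives
\[
[Q_k,\rho]=4k(k-1-pq)\,Q_{k-1}.
\]
Thus the first index $k$ for which $Q_k=0$ is $pq+1$.
\end{proof}

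The \emph{odd integration} is the finite sum
\begin{equation}\label{eqR}
R_t=\sum_{k=0}^{pq}\frac{(t/2)^k}{k!}\,Q_k:\ \cQ\longrightarrow\cO .
\end{equation}
By Proposition \ref{PropNil}, it satisfies
\begin{equation}\label{eqRt}
\partial_tR_t=\tfrac12\,(R_tL-L^0R_t).
\end{equation}

\subsection{Even integration}

Fix $y\in\Omega$, and let $c_i^{-1/2}$ stand for $1$ or $\ima\sqrt\theta$. Write $i\sim j$ if $c_i=c_j$ and $y_i-y_j\in c_i^{-1/2}\R$, that is, if the two coordinates are integrated along the same line. Let $\lambda(t)\in y+E$ solve
\begin{equation}\label{eqSDE}
d\lambda_i=c_i^{-1/2}dB_i+\theta\sum_{j\sim i,\ j\neq i}\frac{c_j\,dt}{\lambda_i-\lambda_j},\qquad\lambda(0)=y .
\end{equation}
In the real coordinate along each line, this is Dyson's process of Appendix \ref{AppDyson}, with parameter $\kappa_i=\theta c_i^2$. Its index is thus $\beta$ on horizontal lines and $4/\beta$ on vertical lines. Different lines carry independent processes.

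The interaction between parallel lines is restored by a weight. For $z\in y+E$, set
\[
h(z)=\prod(z_i-z_j)^{\kappa_i},\qquad V(z)=(\theta-1)\sum\frac{\kappa_i}{(z_i-z_j)^2},
\]
where the product and the sum run over the pairs $i<j$ with $c_i=c_j$ and $i\not\sim j$. These differences stay away from zero on $y+E$. Hence $V$ is bounded, and $h$ has a continuous branch of polynomial growth, which is symmetric in the coordinates of each line. The \emph{even integration} is
\begin{equation}\label{eqP0}
P^0_tF(y)=\EE\left[\frac{h(\lambda(t))}{h(y)}\,e^{-\int_0^tV(\lambda(s))\,ds}\,F(\lambda(t))\right],\qquad F\in\cO .
\end{equation}
The expectation converges absolutely. Conditioning on $\lambda(t)$ turns it into an integral over the $N$-dimensional real affine space $y+E$. The weight is $1$ when there is only one line of each direction. Finally, we define
\[
P_t=P^0_tR_t\quad\text{on }\cQ .
\]
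This completes the definition \eqref{eqZ}.

\begin{proposition}\label{PropForward}
For $F\in\cQ$ and $y\in\Omega$, the function $t\mapsto P_tF(y)$ is smooth on $[0,\infty)$, and
\begin{equation}\label{eqForward}
P_0F=F,\qquad \partial_tP_tF=\tfrac12P_tLF .
\end{equation}
\end{proposition}

\begin{proof}
The generator of \eqref{eqSDE} is $\frac12L^\sim$, where $L^\sim$ is obtained from \eqref{eqL} by keeping only the pairs $i\sim j$. Recall the classical identity
\[
\sum_i\partial_i^2\prod_{j<k}(z_j-z_k)^\kappa=2\kappa(\kappa-1)\sum_{j<k}\frac1{(z_j-z_k)^2}\,\prod_{j<k}(z_j-z_k)^\kappa .
\]
Apply it to all the coordinates of one direction, then to those of each single line, and subtract. Since $c_i^{-1}(\kappa_i-1)=\theta-1$, this gives $L^\sim h=2Vh$. Leibniz's rule then yields
\[
(L^\sim-2V)(hG)=h\,L^0G\qquad(G\in\cO).
\]
We apply It\^o's formula to $e^{-\int_0^tV}(hG)(\lambda(t))$. The stochastic integral is a martingale, because $V$ is bounded, $\nabla(hG)$ has polynomial growth, and $\sup_{s\leq t}|\lambda(s)|$ has moments of all orders. Hence $\partial_tP^0_tG=\frac12P^0_tL^0G$. Combining this with \eqref{eqRt}, we get
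\[
\partial_tP_tF=\tfrac12P^0_t\,(L^0R_t+R_tL-L^0R_t)F=\tfrac12P_tLF .
\]
Since $LF\in\cQ$, the argument can be iterated.
\end{proof}

\section{Duality}

\subsection{Exchange of the source and the field}

\begin{theorem}\label{ThmDuality}
Let $\beta>0$, $\hbar>0$ and $m,n,p,q\geq0$. At every point of $\cD$,
\begin{equation}\label{eqPP}
P^y_\hbar K=P^x_\hbar K .
\end{equation}
This function is holomorphic on $\cD$, and it satisfies the duality \eqref{eqDuality}.
\end{theorem}

\begin{proof}
Differential operators in $x$ commute with those in $y$. By Lemmas \ref{LemStable} and \ref{LemKernel}, applying $L_x$ or $Q^x_k$ to $K$ therefore gives a function that is jointly tempered on $\cD$ and still supersymmetric in $y$. The same holds with $x$ and $y$ exchanged.

Fix $(x,y)\in\cD$, and run independent processes \eqref{eqSDE} from $x$ and from $y$. The pair stays in $\cD$. By Fubini's theorem, the function
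\[
\Phi(u,s)=P^x_uP^y_sK(x,y)
\]
is an absolutely convergent expectation of $R^x_uR^y_sK$ against the two weights, and it does not depend on the order of the two averages. Proposition \ref{PropForward} gives
\[
\partial_u\Phi=\tfrac12P^x_uP^y_sL_xK,\qquad\partial_s\Phi=\tfrac12P^x_uP^y_sL_yK .
\]
Both derivatives are continuous in $(u,s)$ by dominated convergence, and they are equal by Lemma \ref{LemKernel}. Hence $\Phi(0,\hbar)=\Phi(\hbar,0)$, which is \eqref{eqPP}.

On the left of \eqref{eqPP}, $x$ is only a parameter of the integrand, so this side is holomorphic in $x$ for each $y$. Likewise, the right side is holomorphic in $y$ for each $x$. By Hartogs' theorem, the common value is holomorphic on $\cD$.

It remains to identify $P^x_\hbar K$. Set
\[
y'=\ima x,\qquad x'=\ima y,\qquad \theta'=1/\theta,\qquad t'=\theta t .
\]
The model of index $4/\beta$ and size $(m|n)$ has the weights $c'_a=-\theta d_a$. Its operators satisfy $t'L'=tL_x$ and $t'L'^{\,0}=tL^0_x$, so that $R'_{t'}=R^x_t$. The same substitution carries the process \eqref{eqSDE} and the weight in \eqref{eqP0} to those of the primed model. Thus $P^x_\hbar$ is the average $P^{y'}_{\theta\hbar}$ of index $4/\beta$. Finally, the primed kernel has the same exponents as $K$, and their sum is $\nu$. Since $x'_i-y'_a=-\ima(x_a-y_i)$, we have $K(x,y)=\ima^\nu K'(x',y')$.
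\end{proof}

The case $q=0$ is a statement about ordinary random matrix ensembles.

\begin{corollary}\label{CorRatio}
Let $\lambda_1,\dots,\lambda_p$ follow the Gaussian $\beta$-ensemble with variance $\hbar$ and external field $y\in\R^p$. Let $x_1,\dots,x_m\in\C$ and $x_{m+1},\dots,x_{m+n}\in\C\setminus\R$. Then
\[
\EE\prod_{i=1}^p\frac{\prod_{a\leq m}(x_a-\lambda_i)}{\prod_{a>m}(x_a-\lambda_i)^{\beta/2}}=\int R^x_\hbar K(z,y)\,\mu_{\hbar,x}(dz),
\]
where $\mu_{\hbar,x}$ is the complex measure defined by \eqref{eqP0} on $x+(\ima\R)^m\times\R^n$. This measure depends on neither $p$ nor $y$.
\end{corollary}

Suppose that the numerators lie on one vertical line and the denominators on one horizontal line. Then $\mu_{\hbar,x}$ is a product of two Gaussian ensembles, of indices $4/\beta$ and $\beta$. For example, if $m=n=1$, then $R^x_\hbar=1-\hbar(x_2-x_1)^{-1}(\partial_2+\theta\partial_1)$, and
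\[
\EE\prod_{i=1}^p\frac{x_1-\lambda_i}{(x_2-\lambda_i)^{\theta}}
=\EE\left[\Big(1-\sum_{i=1}^p\frac{\theta\hbar}{(z_1-y_i)(z_2-y_i)}\Big)\prod_{i=1}^p\frac{z_1-y_i}{(z_2-y_i)^\theta}\right].
\]
Here $z_1=x_1+\ima\sqrt{\theta\hbar}\,g_1$ and $z_2=x_2+\sqrt\hbar\,g_2$, with $g_1,g_2$ independent standard normal variables.

\subsection{Borel summation}

We use Nevanlinna's theorem in the following form \cite{Sok}. Let $f$ be holomorphic in the disc $\Re(1/t)>1/T$, and suppose that $|f(t)-\sum_{j<k}a_jt^j|\leq A^{k+1}k!\,|t|^k$ there, for all $k$. Then $\sum_ja_js^j/j!$ converges near $0$ and continues analytically along the positive axis to a function $b(s)$. Moreover, $f(t)=t^{-1}\int_0^\infty e^{-s/t}b(s)\,ds$ in the disc. We call $f$ the Borel sum of $\sum_j a_jt^j$.

\begin{theorem}\label{ThmBorel}
The function $Z_t=P^y_tK$ extends holomorphically to $\{\Re t>0\}\times\cD$. For every compact $C\subset\cD$ and every $T>0$, there is a constant $A$ such that
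\begin{equation}\label{eqGevrey}
|\partial_t^kZ_t(x,y)|\leq A^{k+1}k!^2\qquad(k\geq0,\ \Re t>0,\ |t|<T,\ (x,y)\in C).
\end{equation}
In particular, for every $\hbar>0$, $Z_\hbar$ is the Borel sum of
\[
\sum_{k\geq0}\frac{(\hbar/2)^k}{k!}L_y^kK=\sum_{k\geq0}\frac{(\hbar/2)^k}{k!}L_x^kK .
\]
\end{theorem}

\begin{proof}
The last assertion follows from \eqref{eqGevrey}, \eqref{eqForward} and Taylor's formula. We first prove the extension, together with \eqref{eqGevrey} in each smaller sector $\cos(\arg t)\geq\gamma>0$. We then reach the whole half-plane.

\emph{Generic points.} Call $y$ generic if $i\not\sim j$ for all $i\neq j$. This is an open condition. Let $C$ be a compact set on which $y$ is generic. Then \eqref{eqSDE} has no drift. Expanding the exponential in \eqref{eqP0}, we get
\begin{equation}\label{eqDyson}
P^0_tF=\frac1h\sum_{r\geq0}(-t)^r\int H_{ts_0}VH_{ts_1}V\cdots VH_{ts_r}(hF)\,ds .
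\end{equation}
The integral is over the simplex $s_0+\dots+s_r=1$, of volume $1/r!$, and
\[
H_tG(y)=(2\pi t)^{-N/2}\int_{\R^N}G(y+c^{-1/2}\xi)\,e^{-|\xi|^2/2t}\,d\xi .
\]
If $\cos(\arg t)\geq\gamma$, the modulus of this kernel is at most $\gamma^{-N/2}$ times a Gaussian density of variance $|t|/\cos(\arg t)$. Hence \eqref{eqDyson} converges and is holomorphic in $(t,x,y)$ for $\Re t>0$. For $|t|<T$ in the sector, it is bounded by a constant times $\sup_{\xi\in E}(1+|\xi|)^{-l}|F(x,y+\xi)|$, for any fixed $l$.

Choose $\varepsilon>0$ so small that $(x,y+\eta)\in\cD$ whenever $(x,y)\in C$ and $\max_i|\eta_i|\leq2\varepsilon$. Apply \eqref{eqCauchy} $k$ times with the radius $\varepsilon/k$, and then $j\leq pq$ more times with a fixed radius. This gives
\[
|Q_jL^kK(x,y+\xi)|\leq A_1^{k+1}k^{2k}(1+|\xi|)^{mp+nq}\qquad((x,y)\in C,\ \xi\in E).
\]
The identity $\partial_t^kZ_t=2^{-k}P^0_tR_tL^kK$ holds for real $t$, and hence for $\Re t>0$. Since $k^{2k}\leq e^{2k}k!^2$, we obtain \eqref{eqGevrey} in the sector. By Theorem \ref{ThmDuality}, the same conclusion holds where $x$ is generic.

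\emph{All points.} Let $(x,y)\in\cD$, and let $u$ and $v$ be real vectors with distinct entries. Consider the circle
\[
(x+\zeta u,\ y+e^{\ima\pi/4}\zeta v),\qquad|\zeta|=\varepsilon .
\]
For small $\varepsilon$, the first component is generic unless $\zeta^2$ is real, and the second is generic unless $\ima\zeta^2$ is real. So the circle lies in the open set already treated, as do all nearby circles. For $t>0$, $Z_t$ is holomorphic on $\cD$, and therefore equals its mean over these circles. This mean provides the extension and the bound near $(x,y)$.

\emph{The half-plane.} Brownian scaling gives $Z_t(x,y)=r^{-\nu}Z_{r^2t}(rx,ry)$ for $r>0$. Choose $0<\phi\leq\pi/8$ such that $e^{\ima\psi}C\subset\cD$ for $|\psi|\leq\phi$. If $0\leq\pm\arg t<\pi/2$, we continue the scaling identity analytically to $r=e^{\mp\ima\phi}$. Then $|\arg(r^2t)|\leq\pi/2-2\phi$, and the sectorial bound applies.
\end{proof}

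\section{Arbitrary supermatrices}

From now on $\beta=2$, so that $c_i=\pm1$ and $d_a=\pm1$. Let $X$ and $Y$ be even supermatrices with entries in a Grassmann algebra. They need not be Hermitian or diagonalizable. We write $x$ and $y$ for the eigenvalues of their bodies, listed block by block, and we set
\[
K(X,Y)=\sdet(X\otimes1-1\otimes Y).
\]
This is the superdeterminant of the map $\Psi\mapsto X\Psi-\Psi Y$. It is defined when $x_a\neq y_i$ for all singular pairs, and it is invariant under conjugation of $X$ and of $Y$. On diagonal matrices it reduces to $K(x,y)$.

Let $\square=\square_{\rm ev}+\square_{\rm odd}$ be the Laplacian of Appendix \ref{AppSuper}. By Lemma \ref{LemRadial}, the radial part of $\square_Y$ is $L_y$. The radial part of $\square_X$ is $-L_x$, because the weights $d_a$ are opposite to the signs in the supertrace.

\subsection{Berezin integrals}

\begin{proposition}\label{PropBerezin}
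If $(x,0)\in\cD$, the integral \eqref{eqBer} converges for all $Y$. It is holomorphic, and invariant under conjugation of $X$ and of $Y$. If $(x,y)$ and $(x,0)$ lie in the same chamber, then
\[
\cZ_{(m|n),(p|q)}(\diag x,\diag y)=Z^{2,\hbar}_{(m|n),(p|q)}(x,y).
\]
\end{proposition}

\begin{proof}
The eigenvalues $\mu$ of the body of $M$ lie in $E$. Each Grassmann component of $K(X,M)$, or of one of its derivatives, is a polynomial divided by a power of $\prod(x_a-\mu_i)$, the product being over the singular pairs. This product is bounded below. Hence the integral converges and is holomorphic.

Invariance in $X$ is clear. For an even supermatrix $A$, the vector field $M\mapsto[A,M]$ has zero divergence, and it annihilates $\str M^2$ and $K(X,M)$. An integration by parts then shows that $Y\mapsto[A,Y]$ annihilates $\cZ$. This proves invariance in $Y$, since the supergroup is connected.

Now let $X=\diag x$ and $y\in E$. Put $F=K(X,\cdot)$ and $f=K(x,\cdot)$. A translation along the contour gives $\cZ=\langle F(\diag y+M)\rangle$. Integrating over the odd entries replaces $F$ by the restriction of $e^{\hbar\square_{\rm odd}/2}F$ to the body, which is a function invariant under $GL_p\times GL_q$. The operators $\square$ and $\square_{\rm ev}$ commute. By Lemma \ref{LemRadial}, the restriction of $\square_{\rm odd}^kF=(\square-\square_{\rm ev})^kF$ to diagonal matrices is therefore
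\[
\sum_{j=0}^k\binom kj(-L^0)^{k-j}L^jf=Q_kf .
\]
So the odd integration produces $R_\hbar f$, evaluated at the eigenvalues of the body of $\diag y+M$. By Dyson's theorem, these eigenvalues have the law of $\lambda(\hbar)$ in \eqref{eqSDE}, and the weight in \eqref{eqP0} is $1$. This proves the formula for $y\in E$. Both sides are holomorphic in $y$, and $E$ is a real form of $\C^N$, so the formula extends to the chamber.
\end{proof}

\subsection{Range of the duality}

\begin{theorem}\label{ThmSuper}
Let $X$ and $Y$ be arbitrary even supermatrices.
\begin{enumerate}
\item Wherever $K(X,Y)$ is defined, the formal expansions of the two sides of \eqref{eqDualitySuper} coincide:
\begin{equation}\label{eqFormal}
e^{\hbar\square_Y/2}K(X,Y)=e^{-\hbar\square_X/2}K(X,Y).
\end{equation}
\item If $(x,y)\in\cD$, this series is Borel summable. Its sum equals the left side of \eqref{eqDualitySuper} when $(x,y)$ and $(x,0)$ lie in the same chamber. It equals the right side when $(x,y)$ and $(0,y)$ lie in the same chamber.
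\item In particular, \eqref{eqDualitySuper} is an equality of convergent integrals when
\begin{equation}\label{eqOpp}
\begin{aligned}
\Im x_a\,\Im y_i&<0\quad\text{for all horizontal singular pairs},\\
\Re x_a\,\Re y_i&<0\quad\text{for all vertical singular pairs}.
\end{aligned}
\end{equation}
\item Suppose that all the products in \eqref{eqOpp} are nonzero, so that both integrals converge, and that one of them is positive. Then \eqref{eqDualitySuper} fails for some diagonal matrices whose entries lie in the same half-planes as $x$ and $y$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The function $(\square_X+\square_Y)K$ is invariant. It vanishes on diagonal matrices by Lemma \ref{LemKernel}, so it is zero. Since $\square_X$ and $\square_Y$ commute, \eqref{eqFormal} follows.

(2) Suppose first that both bodies have simple spectrum. We evaluate $Z_t$ at the even eigenvalues of $X$ and $Y$, by Taylor expansion in their nilpotent parts. Each Grassmann component of the result is a finite combination of derivatives of $Z_t(x,y)$, with holomorphic coefficients. By Cauchy's inequalities, it satisfies \eqref{eqGevrey} locally uniformly. The expansion in $t$ is the series \eqref{eqFormal}.

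At any other point, choose a complex line of even directions on which the discriminants of the two bodies do not vanish identically. On this line, choose a small circle around the point that avoids their zeros. Take the mean of the preceding function over this circle and its nearby translates. The mean is holomorphic and satisfies \eqref{eqGevrey}. Its expansion is again \eqref{eqFormal}, since the coefficients of that series are holomorphic and so equal their own means. By Nevanlinna's theorem, this mean is the Borel sum.

The Borel sum is thus holomorphic. By density of the simple spectra, it is invariant and restricts to $Z_\hbar(x,y)$ on diagonal matrices. Invariant functions are determined by this restriction, so Proposition \ref{PropBerezin} identifies the sum with the left side of \eqref{eqDualitySuper} in the stated range. For the right side, we use \eqref{eqDuality} and apply Proposition \ref{PropBerezin} to the dual model.

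(3) Condition \eqref{eqOpp} says exactly that $(x,0)$ and $(0,y)$ lie in the same chamber of $\cD$. This chamber then contains $(x,y)$.

(4) Let $(a,i)$ be a pair whose product is positive. We treat a horizontal pair; a vertical one differs only by a rotation. Take $X$ and $Y$ diagonal, keep $x_a$ and $y_i$ fixed, and move all the other coordinates along their own lines by distinct positive multiples of a large number $R$. Let $K_*=(x_a-y_i)K(x,y)$ be the product of the other factors of $K$.

Write $y=\xi+\eta$ with $\xi\in E$ and $\eta\in\ima E$, so that $\eta$ does not depend on $R$. After the translation $M\mapsto M+\xi$, the integrand of \eqref{eqBer} becomes
\[
e^{-\str(M-\eta)^2/2\hbar}K(X,\xi+M).
\]
Where the body of $M$ has norm at most $R^{1/4}$, the Schur complement formula gives
\[
K(X,\xi+M)/K_*=(x_a-\xi_i-M_{ii})^{-1}+O(R^{-1/2})
\]
in every Grassmann component. Elsewhere, this ratio is bounded by a polynomial in $R$ and in the norm of $M$, and the Gaussian factor makes the contribution negligible. The dual integral is treated in the same way.

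Let $g(z)=(2\pi\hbar)^{-1/2}e^{-z^2/2\hbar}$. As $R\to\infty$, the two sides of \eqref{eqDualitySuper}, divided by $K_*$, tend to
\[
\int_\R\frac{g(z-y_i)}{x_a-z}\,dz\qquad\text{and}\qquad\int_\R\frac{g(z-x_a)}{z-y_i}\,dz .
\]
These are the integrals of $g(s-x_a+y_i)/s$ along the lines $\Im s=\Im x_a$ and $\Im s=-\Im y_i$. The two lines lie on opposite sides of the pole. Hence the limits differ by $\pm2\pi\ima\,g(x_a-y_i)\neq0$.
\end{proof}

\section{Conclusion}

The exchange of sources and external fields is an exact symmetry of the Gaussian model, for all $\beta>0$, for all sizes, and in every chamber. For $\beta=2$, it extends to arbitrary supermatrices. The chamber records the choice of contours. When the two integrals \eqref{eqBer} select different chambers, they still have the same formal expansion, but they are different functions.

Some questions are left open. We have only treated the Gaussian potential. When several parallel lines occur and $\beta\neq2$, the measure in \eqref{eqP0} is given by an expectation, and we have no closed formula for it. Finally, we have not studied how the chambers correspond to the filling fractions of the spectral curve in \cite{DE}.

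\appendix

\section{Dyson's process}\label{AppDyson}

Let $\kappa>0$ and $v_1\leq\dots\leq v_r$. By the theorem of C\'epa and L\'epingle \cite{CL}, the system
\[
du_i=dB_i+\kappa\sum_{j\neq i}\frac{dt}{u_i-u_j},\qquad u(0)=v,
\]
has a unique continuous strong solution with $u_1\leq\dots\leq u_r$, and its drift is locally integrable in time. In \eqref{eqSDE}, the coordinates of each line are ordered in this way. The process $|u(t)|^2$ is a squared Bessel process of dimension $r+\kappa r(r-1)$. Therefore $\sup_{s\leq t}|u(s)|$ has moments of all orders.

The law of $u(t)$ is the Gaussian ensemble of index $2\kappa$ with variance $t$ and external field $v$ \cite{BF,RV}. Its density is proportional to
\[
e^{-(|u|^2+|v|^2)/2t}\ {}_0\mathcal F_0^{(1/\kappa)}(u/t;v)\prod_{i<j}|u_i-u_j|^{2\kappa},
\]
where ${}_0\mathcal F_0$ is the multivariate Bessel function. For $\kappa=1$, Dyson's theorem \cite{Dys} identifies it with the eigenvalue law of $\diag v+A$, where $A$ is Hermitian with density proportional to $e^{-\operatorname{tr}A^2/2t}$.

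\section{Invariant functions of supermatrices}\label{AppSuper}

We follow the conventions of \cite{DE} and refer to \cite{Ber} for background. The body of a supermatrix is obtained by setting the Grassmann generators to zero. Let $I=\diag(1,\dots,1,\ima,\dots,\ima)$, with $p$ entries equal to $1$ and $q$ equal to $\ima$. The average $\langle\cdot\rangle$ is the normalized Berezin integral over $M=IM'$, where $M'$ is Hermitian, with the weight $e^{-\str M^2/2\hbar}$. Its covariance is
\begin{equation}\label{eqCov}
\langle M_{ij}M_{kl}\rangle=\hbar\,c_j\,\delta_{il}\delta_{jk}.
\end{equation}

The Laplacian $\square$ is the invariant operator with constant coefficients defined by $\square e^{\str AY}=(\str A^2)\,e^{\str AY}$. The formal expansion of $\langle F(Y+M)\rangle$ is $e^{\hbar\square/2}F(Y)$. We write $\square_{\rm ev}$ and $\square_{\rm odd}$ for the parts of $\square$ that involve the even and the odd entries.

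A supermatrix whose body has simple spectrum is conjugate to a diagonal one, whose even entries depend holomorphically on it, locally. Such bodies are dense. Hence a holomorphic invariant function is determined by its restriction to complex diagonal matrices. The next lemma is also classical \cite{Ber}.

\begin{lemma}\label{LemRadial}
Let $\theta=1$, and let $F$ be a holomorphic invariant function with restriction $f$ to the diagonal matrices. Then $\square F$ restricts to $Lf$. If $F$ is instead a function on the body, invariant under $GL_p\times GL_q$, then $\square_{\rm ev}F$ restricts to $L^0f$.
\end{lemma}

\begin{proof}
If the $y_i$ are distinct, the eigenvalues of $\diag y+M$ are
\[
y_i+M_{ii}+\sum_{j\neq i}\frac{M_{ij}M_{ji}}{y_i-y_j}+O(M^3).
\]
By \eqref{eqCov}, the coefficient of $\hbar/2$ in the expansion of $\langle F(\diag y+M)\rangle$ is
\[
\sum_ic_i\,\partial_i^2f+2\sum_{i\neq j}\frac{c_j}{y_i-y_j}\,\partial_if=Lf .
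\]
If the odd entries are omitted, only the pairs with $c_i=c_j$ remain.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BF} T.~H. Baker and P.~J. Forrester, \emph{The Calogero--Sutherland model and generalized classical polynomials}, Comm. Math. Phys. \textbf{188} (1997), 175--216.

\bibitem{BC} Yu. Berest and O. Chalykh, \emph{Deformed Calogero--Moser operators and ideals of rational Cherednik algebras}, arXiv:2002.08691.

\bibitem{Ber} F.~A. Berezin, \emph{Introduction to Superanalysis}, Reidel, 1987.

\bibitem{BoH} P. Bourgade and J. Huang, \emph{Loop equations characterize random matrix statistics}, arXiv:2607.07617.

\bibitem{BH} E. Br\'ezin and S. Hikami, \emph{Intersection theory from duality and replica}, Comm. Math. Phys. \textbf{283} (2008), 507--521.

\bibitem{BH2} E. Br\'ezin and S. Hikami, \emph{Random supermatrices with an external source}, arXiv:1805.04240.

\bibitem{CL} E. C\'epa and D. L\'epingle, \emph{Diffusing particles with electrostatic repulsion}, Probab. Theory Related Fields \textbf{107} (1997), 429--449.

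\bibitem{Des} P. Desrosiers, \emph{Duality in random matrix ensembles for all $\beta$}, Nuclear Phys. B \textbf{817} (2009), 224--251.

\bibitem{DE} P. Desrosiers and B. Eynard, \emph{Supermatrix models, loop equations, and duality}, arXiv:0911.1762.

\bibitem{DL} P. Desrosiers and D.-Z. Liu, \emph{Selberg integrals, super-hypergeometric functions and applications to $\beta$-ensembles of random matrices}, Random Matrices Theory Appl. \textbf{4} (2015), 1550007.

\bibitem{Dun} C.~F. Dunkl, \emph{Differential-difference operators associated to reflection groups}, Trans. Amer. Math. Soc. \textbf{311} (1989), 167--183.

\bibitem{Dys} F.~J. Dyson, \emph{A Brownian-motion model for the eigenvalues of a random matrix}, J. Math. Phys. \textbf{3} (1962), 1191--1198.

\bibitem{Efe} K. Efetov, \emph{Supersymmetry in Disorder and Chaos}, Cambridge University Press, 1997.

\bibitem{For} P.~J. Forrester, \emph{Dualities in random matrix theory}, arXiv:2501.07144.

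\bibitem{Guhr} T. Guhr, \emph{Transitions toward quantum chaos: with supersymmetry from Poisson to Gauss}, Ann. Physics \textbf{250} (1996), 145--192.

\bibitem{HL} M. Halln\"as and E. Langmann, \emph{A unified construction of generalized classical polynomials associated with operators of Calogero--Sutherland type}, Constr. Approx. \textbf{31} (2010), 309--342.

\bibitem{Kim} T. Kimura, \emph{Duality and integrability of a supermatrix model with an external source}, Prog. Theor. Exp. Phys. (2014), 123A01.

\bibitem{RV} M. R\"osler and M. Voit, \emph{Markov processes related with Dunkl operators}, Adv. in Appl. Math. \textbf{21} (1998), 575--643.

\bibitem{SW} L. Sch\"afer and F. Wegner, \emph{Disordered system with $n$ orbitals per site: Lagrange formulation, hyperbolic symmetry, and Goldstone modes}, Z. Phys. B \textbf{38} (1980), 113--126.

\bibitem{SV} A.~N. Sergeev and A.~P. Veselov, \emph{Deformed quantum Calogero--Moser problems and Lie superalgebras}, Comm. Math. Phys. \textbf{245} (2004), 249--278.

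\bibitem{Sok} A.~D. Sokal, \emph{An improvement of Watson's theorem on Borel summability}, J. Math. Phys. \textbf{21} (1980), 261--263.

\end{thebibliography}

\end{document}
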